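\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fp}{\mathrm{FP}^{\mathrm{NP}[\log n]}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\EX}{\mathit{EX}}
\newcommand{\EF}{\mathit{EF}}
\newcommand{\win}{w_{\mathit{in}}}
\newcommand{\Form}{\mathsf{Form}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Blank}{\mathsf{Blank}}
\newcommand{\Defect}{\mathsf{Defect}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Names}{\mathcal{N}}
\newcommand{\rsp}{\mathrm{rsp}}
\newcommand{\res}{\mathrm{res}}

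\title{How Hard Can Responsibility Be for a Fixed Specification?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree of responsibility of a component measures how much of a system has to change before that component becomes critical for a specification. Chockler, Halpern, and Kupferman proved that computing it is $\fp$-complete for Boolean circuits. We determine which complexities occur when the specification is a fixed CTL formula and only the system varies: they are exactly those of the polynomially bounded NP minimization problems. Thus one fixed formula already gives $\fp$-completeness, and every language in NP is equivalent to the responsibility problem of some formula. We then turn to the monotone case, where the specification is a conjunctive query and a dichotomy is known in the absence of self-joins. We show that it does not extend to all queries. If $\mathrm P\ne\mathrm{NP}$, there is a conjunctive query whose responsibility problem is neither in P nor NP-hard, and it is undecidable whether a query is tractable. The same holds for resilience under set semantics.
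\end{abstract}

\section{Introduction}

When a model checker reports that a system satisfies a specification, it does not say which parts of the system this depends on. Chockler, Halpern, and Kupferman \cite{CHK03} proposed to measure the dependence by the \emph{degree of responsibility} \cite{CH04}, a quantitative form of Halpern and Pearl's definition of causality. A state has degree of responsibility $1/(k+1)$ if $k$ other states must be relabeled before a change in this state falsifies the specification. For example, if five reachable states satisfy $q$, then each has degree of responsibility $1/5$ for $\EF q$.

The main theorem of \cite{CHK03} is that computing the degree of responsibility in Boolean circuits is $\fp$-complete. The lower bound is carried over to model checking by writing the whole hard instance into the specification. In practice, however, a short specification is checked against large systems. For $\EF q$, the problem is then easy. What can happen for other specifications?

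Later work has proved hardness for other definitions of causality \cite{ACHI17}, for fault trees \cite{CLS26}, and for Shapley-value measures in temporal logic \cite{MBFJK21}. Fixed specifications have been studied most closely in databases, where Meliou et al.\ \cite{MGMS10} introduced the responsibility of a fact for a query. Bertossi and Salimi \cite{BS17} showed that a fixed conjunctive query can give $\fp$-completeness, and Thapa and Staab \cite{TS26} proved NP-completeness results for fixed stratified Datalog programs. For conjunctive queries without self-joins, Freire et al.\ \cite{FGIM15}, correcting a classification in \cite{MGMS10}, proved a \emph{dichotomy}: responsibility is either in P or NP-complete. They proved the same for \emph{resilience}, the least number of deletions that falsifies the query.

Extending these dichotomies to self-joins has remained open \cite{FGIM20,MG23}. For resilience, there is a dichotomy for a class of binary queries \cite{FGIM20}, and there are dichotomies for several classes of queries under bag semantics \cite{BSL24,BSem26}. Makhija and Gatterbauer \cite{MG23} proved that a gadget called an independent join path, introduced in \cite{FGIM20}, makes resilience NP-hard. The conjectured converse, that resilience is tractable when there is no such gadget, would give a dichotomy for all conjunctive queries.

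Our first result answers the question above for CTL. For every polynomially bounded NP minimization problem, there is a formula whose responsibility problem is equivalent to it, by one-query reductions in both directions. No other complexities are possible. The lower bound of \cite{CHK03} is the special case of minimum vertex cover, and it now holds for a single formula. Other formulas are exactly as hard as graph isomorphism, or as factoring.

One might attribute this to the expressive power of CTL, and still expect a dichotomy for conjunctive queries. Our second result shows that there is none unless $\mathrm P=\mathrm{NP}$, either for responsibility or for resilience. It holds in the standard setting of \cite{FGIM20,MG23}: set semantics, a single connected query without constants, and every fact deletable. In particular, the conjectured converse above fails under set semantics unless $\mathrm P=\mathrm{NP}$.

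Refuting a dichotomy by encoding computations and applying Ladner's theorem \cite{Lad75} is an established method; it was used by Feder and Vardi \cite{FV98} for fragments of NP and by Bodirsky and Grohe \cite{BG08} for infinite-domain constraint satisfaction. The difficulty lies in the inputs that do not encode a computation, since these must not be harder than the intended ones. Neither CTL formulas nor conjunctive queries can say that an element has only one successor. In both constructions we enforce such conditions through the \emph{size} of an optimal set of changes.

\section{Definitions and Notations}

In this section we recall responsibility for circuits and Kripke structures, and then for queries.

\subsection{Responsibility in circuits and in model checking}

\begin{definition}[Degree of responsibility \cite{CHK03}]\label{def:resp}
Let $F$ be a Boolean function, let $f$ be an assignment that makes $F$ true, and let $X$ be a variable. A \emph{contingency set} for $X$ is a set $Z$ of variables other than $X$ such that flipping $Z$ leaves $F$ true and flipping $Z\cup\{X\}$ makes it false. If $\kappa$ is the least size of a contingency set, or $\infty$ if there is none, then the \emph{degree of responsibility} of $X$ is $1/(1+\kappa)$.
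\end{definition}

It is convenient to work with $\kappa$ itself. Fix an atomic proposition $q$. Given a CTL formula $\varphi$ and a Kripke structure $K\models\varphi$ with initial state $\win$, the variables are the values of $q$ in the states of $K$, and $F$ says whether $\varphi$ holds at $\win$. We write $\kappa_\varphi(K,w)$ for the value of $\kappa$ at the state $w$.

\begin{definition}
A function $\mu:\{0,1\}^*\to\mathbb N\cup\{\infty\}$ is an \emph{NP minimization function} if its finite values are bounded by a polynomial in the input length and $\{(x,k):\mu(x)\le k\}$ is in NP.
\end{definition}

Since CTL model checking is in P, every $\kappa_\varphi$ is an NP minimization function. By binary search, all such functions lie in $\fp$, the class of functions computable in polynomial time with $O(\log n)$ queries to an NP oracle. Two problems are \emph{equivalent} if each reduces to the other by a polynomial-time Turing reduction. They are \emph{metrically equivalent} if each reduction makes at most one query.

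\subsection{Responsibility and resilience for queries}

A \emph{database} is a finite set of facts. A \emph{conjunctive query} is an existentially closed conjunction of relational atoms. Our queries have no constants, and a \emph{union} is a finite disjunction of them. A query has a \emph{self-join} if a relation symbol occurs in it twice. A \emph{witness} of a union $Q$ in a database $D$ is the set of facts used by a satisfying assignment of one of its disjuncts.

Taking the facts of $D$ as the variables in Definition~\ref{def:resp} gives a value $\kappa_Q(D,t)$ for each $t\in D$. It is the least size of a set $\Gamma\subseteq D-t$ with $D\setminus\Gamma\models Q$ and $(D-t)\setminus\Gamma\not\models Q$. For a set $\Pi$ of \emph{protected} facts, let
\[
\cost(Q,D,\Pi)=\min\{|\Gamma| : \Gamma\subseteq D\setminus\Pi,\ D\setminus\Gamma\not\models Q\},
\]
where $\min\emptyset=\infty$. The \emph{resilience} is $\rho_Q(D)=\cost(Q,D,\emptyset)$. A contingency set for $t$ must spare a witness that contains $t$, so
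\begin{equation}\label{eq:witness}
\kappa_Q(D,t)=\min_{W\ni t}\cost(Q,D-t,W-t),
\end{equation}
where $W$ ranges over the witnesses of $Q$ in $D$. The query is always fixed, so there are polynomially many witnesses, and the threshold problems for $\kappa_Q$ and $\rho_Q$ are in NP.

\section{Computing the Degree of Responsibility for a Fixed Specification}

We begin with CTL specifications and then consider conjunctive queries. The proofs of the two theorems are in Appendix~\ref{app}.

\subsection{The general case}

\begin{theorem}\label{thm:ctl}
For every NP minimization function $\mu$ there is a CTL formula $\varphi$ with the following properties.
\begin{itemize}
\item[(a)] Given $x$, one can compute in polynomial time a structure $K\models\varphi$ and an integer $N$ such that $\kappa_\varphi(K,\win)=3(N+\mu(x))$.
\item[(b)] Given any $K\models\varphi$ and any state $w$, one can compute in polynomial time either $\kappa_\varphi(K,w)$ itself, or a word $x$ and an integer $N$ such that $\kappa_\varphi(K,w)=3(N+\mu(x))$.
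\end{itemize}
Hence, up to metric equivalence, the functions $\kappa_\varphi$ are exactly the NP minimization functions.
\end{theorem}

Roughly speaking, $\varphi$ holds if the labeling is blank, or if $q$ holds initially and the labeling either spells out an accepting computation or exhibits a defect in the structure. In a structure without defects, the initial state becomes critical only when a computation has been written. In a structure with a defect, three flips suffice to exhibit it, and this makes the problem easy.

\begin{corollary}\label{cor:ctl}
There is a CTL formula $\varphi$ for which $\kappa_\varphi$ is $\fp$-complete. For every language $L\in\mathrm{NP}$, there is a CTL formula $\varphi$ for which $\kappa_\varphi$ is metrically equivalent to $L$.
\end{corollary}

\begin{proof}
For the first claim, let $\mu$ be the size of a minimum vertex cover. This is metrically equivalent to the size of a maximum clique, which is $\fp$-complete \cite{Kre88}. For the second, let $\mu$ be $0$ on $L$ and $\infty$ elsewhere.
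\end{proof}

The truth of $\varphi$ in $K$ is computed from the values of $q$ by a circuit that can be built in polynomial time. The first claim therefore implies the lower bound for circuits in \cite{CHK03}.

\subsection{The monotone case}

For a conjunctive query, the function $F$ of Definition~\ref{def:resp} is a monotone DNF formula of bounded width. Even here, there is a range of complexities between P and NP-hardness. For $g:\mathbb N\to\mathbb N$, let
\[
\SAT_g=\{(\psi,1^n):\psi\text{ is a satisfiable 3CNF formula with at most $g(n)$ variables}\}.
\]

\begin{theorem}\label{thm:cq}
Let $g(n)\le n$ be computable from $1^n$ in logarithmic space. There are connected conjunctive queries $Q_\rsp$ and $Q_\res$ such that both $\kappa_{Q_\rsp}$ and $\rho_{Q_\res}$ are equivalent to $\SAT_g$. The queries can be constructed effectively from a logarithmic-space machine for $g$.
\end{theorem}

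For example, take $g(n)=\min(n,\lfloor\log_2 (n+1)\rfloor^2)$. Both problems can then be solved in time $n^{O(\log n)}$, and under the Exponential Time Hypothesis neither is in P. With a less explicit $g$, the weakest possible hypothesis suffices.

\begin{corollary}\label{cor:cq}
Suppose that $\mathrm P\ne\mathrm{NP}$.
\begin{itemize}
\item[(a)] There is a conjunctive query whose responsibility problem is neither solvable in polynomial time nor NP-hard, even under Turing reductions.
\item[(b)] It is undecidable whether the responsibility problem of a given conjunctive query is solvable in polynomial time.
\end{itemize}
Both statements also hold for resilience.
\end{corollary}

\begin{proof}
For $A\subseteq\mathbb N$, let $g_A(n)=n$ if $n\in A$ and $g_A(n)=0$ otherwise, and write $L_A=\SAT_{g_A}$. Then $L_A$ is in P if $A$ is finite, and is NP-hard if $A$ is cofinite.

For (a), we use Ladner's diagonalization \cite{Lad75}, slowed down to fit in logarithmic space. Enumerate the clocked polynomial-time oracle machines $M_1,M_2,\ldots$. We construct $0=n_0<n_1<\cdots$ and put $A=\bigcup_{i\ge1}(n_{2i-2},n_{2i-1}]$.

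At stage $2i-1$, let $A'$ consist of the part of $A$ built so far and all numbers above $n_{2i-2}$. Search for an input on which $M_i$, with the empty oracle, disagrees with $L_{A'}$. At stage $2i$, let $A'$ be the finite part built so far. Search for an input on which $M_i$, with oracle $L_{A'}$, disagrees with SAT. Both searches succeed because $\mathrm P\ne\mathrm{NP}$.

Put $n_s=2^{T_s}$, where $T_s$ is the total number of steps taken by the end of the $s$th search. This exceeds the length of every input and query examined so far, so each disagreement persists for $L_A$. Thus $L_A$ is neither in P nor NP-hard. Running the construction for $\lceil\log_2 n\rceil$ steps locates $n$ among the $n_s$. Hence $g_A$ is computable in logarithmic space, and Theorem~\ref{thm:cq} applies.

For (b), given a Turing machine, let $A$ be the set of $n\ge1$ such that it halts on the empty input within $\log_2 n$ steps. The queries obtained from $g_A$ are tractable iff the machine never halts.
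\end{proof}

\begin{remark}
Theorem~\ref{thm:cq} does not capture every language in NP, and there is an obstacle to doing so. If $0<\kappa_Q(D,t)<\infty$, then a fact $s\ne t$ belongs to a smallest contingency set iff $\kappa_Q(D-s,t)=\kappa_Q(D,t)-1$. A smallest contingency set can therefore be found with an oracle for $\kappa_Q$. Suppose that $L$ many-one reduces to the threshold problem for $\kappa_Q$, and that $\kappa_Q$ reduces to $L$. Then $L$ has certificates that can be found in polynomial time with an oracle for $L$. Bellare and Goldwasser \cite{BG94} showed that some language in NP has no such certificates, provided that deterministic and nondeterministic double-exponential time differ.
\end{remark}

\section{Conclusion}

The $\fp$-completeness of responsibility describes the worst case. For fixed CTL specifications, every NP minimization problem occurs. For conjunctive queries, intermediate problems still occur if $\mathrm P\ne\mathrm{NP}$, so a dichotomy requires some further restriction. Our queries have large arity, and their construction relies on the fact that every deletion costs one. It does not settle the dichotomy question for binary relations or for bag semantics. We also leave open the exact set of complexities for conjunctive queries, and the analogue of Theorem~\ref{thm:ctl} for LTL.

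\appendix

\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:ctl}}

\paragraph{The machine.}
Choose a deterministic one-tape machine $M$ with three tracks. Initially, the first track holds a word $x\in\{0,1\}^n$ followed by a blank, and $M$ ignores the rest of this track. The second track holds arbitrary bits, and the third is blank. The machine accepts iff a prefix of the second track, of a fixed polynomial length, encodes a number $k$ and a certificate for $\mu(x)\le k$. In that case, exactly $k$ of its configurations are in a special state $\pr{tick}$.

By the usual oblivious simulation, we may assume that all runs on inputs of length $n$ halt after exactly $T(n)$ steps and visit exactly the positions $0,\ldots,S(n)-1$. Here $S(n)>n$, and $S$ and $T$ are polynomially bounded and computable in time polynomial in $n$. A halting configuration is its own successor.

An $a\times b$ \emph{tableau} has $b$ rows of width $a$. Row $0$ is an initial configuration, each later row is the successor of the previous one, the head stays inside the array, and row $b-1$ is accepting. Fix the first track of row $0$, and let $x$ be its longest blank-free prefix. Then:
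\begin{itemize}
\item[(T)] A tableau exists iff $a\ge S(|x|)$, $b>T(|x|)$, and $\mu(x)<\infty$. In that case, the least number of entries containing $\pr{tick}$ is $\mu(x)$.
\end{itemize}
For a large enough constant $\ell$, encode the possible entries by distinct vectors in $\{0,1\}^\ell$. Use vectors of weight $2$ for the entries containing $\pr{tick}$, and of weight $1$ for the others.

\paragraph{Blocks.}
Besides $q$, we use the propositions $\pr{bit}$, $\pr{row}$, $\pr{col}$, $\pr{zero}$, $\pr{one}$, the \emph{sorts} $s_{i,j}$ for $1\le i\le\ell$ and $1\le j\le3$, and the \emph{directions} $\pr{right}$, $\pr{left}$, $\pr{up}$, $\pr{down}$. A \emph{bit path} is a path all of whose states satisfy $\pr{bit}$. A \emph{block} is a bottom strongly connected component of the subgraph induced by the reachable $\pr{bit}$ states. There is a \emph{$d$-link} from a block $B$ to a block $B'$ if some state of $B$ has a successor labeled $d$, which in turn has a successor with a bit path to $B'$.

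Write $\Diamond\psi=E[\pr{bit}\;U\,(\pr{bit}\wedge\psi)]$ and $\Box\psi=\neg\Diamond\neg\psi$. Within a block, $\Diamond\psi$ says that some state of the block satisfies $\psi$. A Boolean combination $\pi$ of such formulas is thus a property of blocks. Moreover, $\Diamond\Box\pi$ holds at a reachable state iff that state has a bit path to a block satisfying $\pi$. It follows that
\begin{itemize}
\item $\Diamond\EX(d\wedge\EX\Diamond\Box\pi)$ holds in a block iff it has a $d$-link to a block satisfying $\pi$;
\item $\EF\Diamond\Box\pi$ holds at $\win$ iff some block satisfies $\pi$.
\end{itemize}
All the conditions below are expressible in CTL by these constructs.

A block has the attribute $\pr{row}$ if it satisfies $\Diamond\pr{row}$, and similarly for $\pr{col}$. It is an \emph{origin} if it has both. Its \emph{letter} is $1$ if it satisfies $\Diamond\pr{one}$, is $0$ if it satisfies $\Diamond\pr{zero}\wedge\neg\Diamond\pr{one}$, and is blank otherwise.

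The states of sort $s_{i,j}$ in a block form its \emph{class} $(i,j)$. The three classes $(i,1),(i,2),(i,3)$ form its $i$th \emph{register}. A class is \emph{on}, \emph{off}, or \emph{mixed} according as all, none, or just some of its states satisfy $q$. The \emph{value} of a block is the vector in $\{0,1\}^\ell$ that records which classes $(i,1)$ are on. Write $B\approx B'$ if both are origins, or if a path of links from $B$ to $B'$ spells one of
\[
\pr{right}\;\pr{left},\qquad \pr{left}\;\pr{right},\qquad \pr{up}\;\pr{down},\qquad \pr{down}\;\pr{up},\qquad \pr{right}\;\pr{up}\;\pr{left}\;\pr{down}.
\]

\paragraph{The formula.}
Let
\[
\varphi=\Form\wedge\Code\wedge\bigl(\Blank\vee(q\wedge(\Defect\vee\Run))\bigr),
\]
where the parts are as follows.
\begin{itemize}
\item $\Form$: The initial state does not satisfy $\pr{bit}$. Every reachable $\pr{bit}$ state has exactly one sort. Every block contains all sorts and has a link in each direction. The $\pr{right}$-links preserve $\pr{row}$, and the $\pr{up}$-links preserve $\pr{col}$. There is an origin.
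\item $\Code$: No register contains both a class that is on and a class that is off.
\item $\Blank$: All classes are off.
\item $\Defect$: Some class is mixed, or there are blocks $B\approx B'$ such that class $(1,1)$ is on in exactly one of them.
\item $\Run$: Every origin has a nonzero value, no link leads from a nonzero block to a zero block, and every nonzero block encodes an entry and obeys the tableau rules.
\end{itemize}
The tableau rules for a block are these. If it has $\pr{row}$, then it holds its own letter, an arbitrary bit, and a blank, and it holds the head, in the initial state, iff it is an origin. If the block above it lacks $\pr{row}$, then the entry of that block follows by $M$'s transition function from this entry and its two horizontal neighbors. If the block above it has $\pr{row}$, then this entry contains no nonaccepting state. The head does not move right into a $\pr{col}$ block or left out of one.

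We write $\Run$ as a finite list of forbidden patterns, each of which specifies the values and attributes of boundedly many linked blocks. Note that $\Form$ does not mention $q$. Given $\Form$, the formula $\Blank$ excludes both $\Defect$ and $\Run$. Also, $\varphi$ depends on $q$ only through its value at $\win$ and through which classes are on, off, or mixed.

Fix $K\models\varphi$ and a state $w$, and let $\lambda_0$ be the given labeling by $q$. For a labeling $\lambda$, let $\lambda^w$ be the result of flipping $w$. Call $\lambda$ \emph{critical} if $\lambda(w)=\lambda_0(w)$, $\lambda$ satisfies $\varphi$, and $\lambda^w$ does not. Then $\kappa=\kappa_\varphi(K,w)$ is the Hamming distance from $\lambda_0$ to the nearest critical labeling.

If $w\ne\win$ lies in no block, then $\kappa=\infty$. The same is true if $w=\win$ and $\lambda_0(w)=0$, since $\varphi$ is monotone in the value of $q$ at $\win$. We exclude these cases from now on. For $w=\win$, a labeling with $\lambda(w)=1$ is then critical iff it satisfies $\Code\wedge(\Defect\vee\Run)$.

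Call $K$ \emph{sound} if all classes are singletons and $B\approx B'$ implies $B=B'$. This can be tested in polynomial time.

\paragraph{Sound structures.}
Here $\Defect$ is false under every labeling. If $w$ lies in a block, then flipping it violates $\Code$, so $\kappa=0$. Let $w=\win$. If $\lambda_0$ satisfies $\Run$, then again $\kappa=0$. Otherwise $\lambda_0$ satisfies $\Blank$.

Suppose that $B$ has $\pr{right}$-links to $B_1$ and $B_2$. The block $B_1$ has a $\pr{left}$-link, which must lead to $B$, and hence $B_1\approx B_2$. Arguing in the same way for the other directions, we see that $\pr{right}$ and $\pr{up}$ are permutations of the blocks, with inverses $\pr{left}$ and $\pr{down}$. The fifth word in the definition of $\approx$ shows that they commute.

Let $O$ be the unique origin, and let $a$ and $b$ be the lengths of its cycles under $\pr{right}$ and $\pr{up}$. If $\pr{right}^i\pr{up}^jO$ has $\pr{row}$, then $\pr{up}^jO$ has both $\pr{row}$ and $\pr{col}$, so $b$ divides $j$. Likewise, if it has $\pr{col}$, then $a$ divides $i$. The orbit of $O$ is therefore the torus $\mathbb Z_a\times\mathbb Z_b$, with $\pr{row}$ marking exactly row $0$ and $\pr{col}$ exactly column $0$. Let $x$ be the longest blank-free prefix of the letters in row $0$.

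The formula $\Code\wedge\Run$ forces this orbit to hold a tableau, and it allows all other orbits to stay zero. Writing an entry of weight $c$ takes $3c$ flips. By (T), $\kappa=3(ab+\mu(x))$ if $a\ge S(|x|)$ and $b>T(|x|)$, and $\kappa=\infty$ otherwise. This proves (b) for sound structures.

It also proves (a). Build a torus with $a=S(|x|)$ and $b=T(|x|)+1$ whose row $0$ spells $x$ followed by blanks. Each block is a cycle of $3\ell$ $\pr{bit}$ states, and each link passes through a state of its own that does not satisfy $\pr{bit}$. Add an initial state with an edge into the origin, make $q$ true only there, and put $N=ab$.

\paragraph{Unsound structures.}
We show that $\kappa$ can be computed in polynomial time. Any labeling that satisfies $\Code\wedge\neg\Defect$ can be made to satisfy $\Code\wedge\Defect$ by one of two moves.
\begin{itemize}
\item[(i)] If some class has at least two states, flip one of them.
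\item[(ii)] Otherwise, there are distinct blocks $B_1\approx B_2$. Flip the three states of the first register of either one.
\end{itemize}
Thus $\kappa\le3$ if $w=\win$, and exhaustive search finds it.

Now let $w$ lie in a block $B$, and let $\lambda$ be a nearest critical labeling, if there is one. We distinguish three cases. For each, we find in polynomial time a critical labeling that is as near as $\lambda$ whenever that case applies. The algorithm model checks all the candidates and takes the best.

\emph{Case 1: $\lambda$ satisfies $\Blank$.} Then $\lambda$ is determined on the blocks, and only its value at $\win$ remains to be tried. In the other two cases, $\lambda(\win)=1$.

\emph{Case 2: $\lambda$ does not satisfy $\Blank$, and $\lambda^w$ violates $\Code$.} Let $\lambda'$ agree with $\lambda$ on $B\cup\{\win\}$ and with $\lambda_0$ elsewhere. It satisfies $\Code$, and flipping $w$ violates $\Code$. If it satisfies $\Defect$, it is critical.

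Otherwise no class is mixed. The class of $w$ is then a singleton, since making a class mixed cannot violate $\Code$. Apply move (i), or apply move (ii) to a block other than $B$. The state $w$ is not flipped, and at least one of the other two classes of its register is unchanged. The result is therefore critical.

So some critical labeling is within distance $3$ of $\lambda'$. By minimality, $\lambda$ differs from $\lambda_0$ in at most three states outside $B\cup\{\win\}$. Inside $B$, only the number of $q$-states in each of the $3\ell$ classes matters. We try all choices of the three states and of these numbers, and realize the numbers with the fewest flips that avoid $w$.

\emph{Case 3: $\lambda$ does not satisfy $\Blank$, and $\lambda^w$ satisfies $\Code$.} Then $\nu=\lambda^w$ satisfies
\begin{equation}\label{eq:nu}
\nu(\win)=1,\qquad \nu(w)\ne\lambda_0(w),\qquad \Code\wedge\neg\Defect\wedge\neg\Blank\wedge\neg\Run .
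\end{equation}
The class of $w$ is not a singleton, since otherwise $\lambda$ would violate $\Code$. Conversely, when this class is not a singleton, every solution $\nu$ of \eqref{eq:nu} gives a critical labeling $\nu^w$, because flipping $w$ makes the class mixed. It thus suffices to find a nearest solution of \eqref{eq:nu}.

The condition $\Code\wedge\neg\Defect$ is a system of equalities between values of $q$: each register is constant, and the first registers of blocks related by $\approx$ agree. Given these equalities, $\neg\Blank\wedge\neg\Run$ is witnessed by the values of boundedly many blocks. Try all such witnesses. For each, what remains is a system of equalities and prescribed values. If it is consistent, its nearest solution gives each unprescribed equivalence class its majority value under $\lambda_0$. \qed

\subsection{Proof of Theorem~\ref{thm:cq}}

We first construct a tractable union $H_0$ and a larger union $H$. Deciding whether an optimal way of falsifying $H_0$ can also falsify $H$ will be equivalent to $\SAT_g$. We then express this comparison as a responsibility problem and as a resilience problem. Finally, we replace unions by single conjunctive queries.

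\subsubsection*{The basic queries}

Every language in logarithmic space is recognized by a deterministic two-way multihead finite automaton, and the translation is effective \cite{Har72}. We can therefore fix such an automaton $\A$, with $h\ge3$ heads, that behaves as follows on a word $\lend z\rend$ with $z\in\{0,1\}^n$, wherever its heads start.
\begin{enumerate}
\item It checks that heads $1$, $2$, and $3$ scan the symbol $1$.
\item It moves all heads to $\lend$, and then sweeps head $1$ to $\rend$ and back.
\item It checks that $z=1^{g(n)}0^{n-g(n)}$.
\item If both checks succeed, it moves all heads to $\lend$ and enters a state $\pr{acc}$ that has no transitions.
\end{enumerate}
Each transition depends on the state and the scanned symbols, and moves one head by one position, never past an endmarker. The initial state is $\pr{init}$.

We use the following \emph{cell symbols}, in which $\bar a=(a_1,a_2,a_3)$, $\varepsilon\in\{0,1\}^3$, and $j\in\{1,2,3\}$. One argument of each is called its \emph{owner}.
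\begin{itemize}
\item $V(a)$, with owner $a$, represents a propositional variable.
\item $E_\sigma(a,x,u,v)$, for $\sigma\in\{\lend,0,1,\rend\}$, has owner $a$. It says that, in a list belonging to $a$, the element $x$ carries $\sigma$ and has predecessor $u$ and successor $v$.
\item $Y_{\varepsilon,j,p}(\bar a,x_1,\ldots,x_h)$, with owner $a_j$, represents a configuration of $\A$ in state $p$.
\item $C_{\varepsilon,j}(\bar a)$, with owner $a_j$, represents the $j$th variable of the clause on $\bar a$ that is falsified by $\varepsilon$.
\end{itemize}
The following \emph{rules} will force two cells to have the same truth value, provided that certain \emph{tests} are present.
\begin{itemize}
\item[(R1)] $V(a)\sim E_\sigma(a,x,u,v)$.
\item[(R2)] $V(a_j)\sim Y_{\varepsilon,j,\pr{init}}(\bar a,a_1,a_2,a_3,a_1,\ldots,a_1)$.
\item[(R3)] Suppose that, in state $p$ and scanning $\sigma_1,\ldots,\sigma_h$, the automaton moves head $i$ right and enters $p'$. For each symbol $\tau\ne\lend$, we have the rule
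\[
Y_{\varepsilon,j,p}(\bar a,x_1,\ldots,x_h)\sim Y_{\varepsilon,j,p'}(\bar a,x_1,\ldots,x_{i-1},v_i,x_{i+1},\ldots,x_h).
\]
Its tests are $E_{\sigma_l}(o,x_l,u_l,v_l)$ for $1\le l\le h$ and $E_\tau(o,v_i,x_i,v')$, for each $o\in\{a_1,a_2,a_3\}$. Left moves are symmetric.
\item[(R4)] $Y_{\varepsilon,j,\pr{acc}}(\bar a,x,\ldots,x)\sim C_{\varepsilon,j}(\bar a)$.
\end{itemize}
We subdivide each rule $A\sim A'$ of type (R3). Let $T_1,\ldots,T_e$ be its tests and $\bar z$ the list of all its variables. Introduce fresh cell symbols $U_0,\ldots,U_e$, with owner $a_j$. Replace the rule by $A\sim U_0(\bar z)$, by $U_{l-1}(\bar z)\sim U_l(\bar z)$ with the single test $T_l$ for $1\le l\le e$, and by $U_e(\bar z)\sim A'$. Every rule now has at most one test, and its two sides have the same owner.

For each cell symbol $X$ there are two relation symbols $X^0$ and $X^1$. There is also a binary relation symbol $G$. Let $H_0$ be the union of the queries
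\begin{itemize}
\item $G(a,x)\wedge E^0_\sigma(a,x,u,v)\wedge E^1_\sigma(a,x,u,v)$, for each $\sigma$;
\item $X^0(\bar z)\wedge X^1(\bar z)$, with distinct variables $\bar z$, for each cell symbol $X$ other than the $E_\sigma$.
\end{itemize}
Let $H_1,\ldots,H_m$ be the conjunctive queries
\begin{itemize}
\item $E^0_\sigma(a,x,u,v)\wedge E^1_\sigma(a,x,u,v)$, for each $\sigma$;
\item $A^\beta\wedge(A')^{1-\beta}\wedge T^\gamma$, for each rule $A\sim A'$ with test $T$ and all $\beta,\gamma\in\{0,1\}$, where the last atom is omitted if there is no test;
\item $C_{\varepsilon,1}^{\varepsilon_1}(\bar a)\wedge C_{\varepsilon,2}^{\varepsilon_2}(\bar a)\wedge C_{\varepsilon,3}^{\varepsilon_3}(\bar a)$, for each $\varepsilon$.
\end{itemize}
Put $H=H_0\vee\cdots\vee H_m$. Each disjunct of $H$ has no self-join and has at most three atoms, of which all but at most one contain all its variables. No two disjuncts with three atoms use the same three relation symbols.

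Clearly $\cost(H,D,\Pi)\ge\cost(H_i,D,\Pi)$. Call $(D,\Pi)$ \emph{$i$-tight} if these two costs are equal and finite.

\begin{lemma}\label{lem:easy}
If $p$ is $H_0$ or a disjunct of $H$, then $\cost(p,D,\Pi)$ is computable in polynomial time. For $i\ge1$, $i$-tightness is decidable in polynomial time.
\end{lemma}

\begin{proof}
A fact matched to an atom that contains all the variables determines its witness. Two witnesses of a disjunct can therefore share only the fact matched to the remaining atom. Similarly, two witnesses of $H_0$ can share only a $G$-fact.

Remove the protected facts from every witness of $p$. If a witness becomes empty, the cost is $\infty$. Otherwise, each connected component of the resulting family of sets has a nonempty intersection, which we call its \emph{kernel}. The cost is the number of components, and the optimal deletion sets are those that consist of one fact from each kernel.

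Let $p=H_i$ with $i\ge1$, and introduce a Boolean variable for each kernel fact. Clauses of width two say that at most one fact is chosen from each kernel. A witness of any other disjunct contains at most two facts over the relation symbols of $H_i$. The requirement that it be hit is thus a positive clause of width at most two. A solution of these clauses can be completed by choosing a fact from each untouched kernel. So $i$-tightness is an instance of 2SAT.
\end{proof}

A \emph{cell} of $D$ is an expression $X(\bar c)$ such that $X^0(\bar c)$ or $X^1(\bar c)$ is in $D$. It is \emph{open} if both are. A \emph{valuation} keeps exactly one fact of each cell, and the superscript of that fact is the \emph{value} of the cell. The \emph{rule graph} joins two cells if they are the two sides of an instance of a rule whose test, if any, is also a cell.

By the definition of $H$, a valuation falsifies $H$ iff it is constant on the components of the rule graph and satisfies the \emph{clause constraints}: whenever $C_{\varepsilon,1}(\bar a)$, $C_{\varepsilon,2}(\bar a)$, and $C_{\varepsilon,3}(\bar a)$ are all cells, their values do not form the vector $\varepsilon$. Call such a valuation \emph{good}. Falsifying $H$ requires a deletion from every open cell. Hence, if $N$ is the number of open cells, then $\cost(H,D,\Pi)\ge N$, with equality iff some good valuation keeps $\Pi$.

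\begin{lemma}\label{lem:lower}
Given $1^n$ and a 3CNF formula $\psi$ with at most $g(n)$ variables, one can construct in polynomial time a database $D$ such that $(D,\emptyset)$ is $0$-tight iff $\psi$ is satisfiable.
\end{lemma}

\begin{proof}
The elements are the residues modulo $n+2$, and the variables of $\psi$ are among $1,\ldots,g(n)$. Write $\sigma_0\cdots\sigma_{n+1}=\lend1^{g(n)}0^{n-g(n)}\rend$. For $1\le a\le g(n)$ and every $x$, include the fact $G(a,x)$ and the open cells $V(a)$ and $E_{\sigma_x}(a,x,x-1,x+1)$. Include all $Y$-cells and $U$-cells over these elements as open cells. For each clause of $\psi$, with variables $\bar a$ and falsifying vector $\varepsilon$, include the three open cells $C_{\varepsilon,j}(\bar a)$.

The witnesses of $H_0$ are disjoint, and there is one for each open cell. So $0$-tightness means that a good valuation exists. Given a satisfying assignment, give each cell the value of its owner, using $0$ for owners that are not variables. This valuation is good. Conversely, the accepting run of $\A$ connects $V(a_j)$ to each cell $C_{\varepsilon,j}(\bar a)$ in the rule graph. The values of the $V$-cells in a good valuation therefore satisfy $\psi$.
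\end{proof}

\begin{lemma}\label{lem:upper}
For arbitrary $D$ and $\Pi\subseteq D$ with $|\Pi|\le2$, $0$-tightness is decidable in polynomial time with an oracle for $\SAT_g$.
\end{lemma}

\begin{proof}
Let $N$ be the number of open cells. If $\Pi$ contains both facts of a cell, reject. Otherwise $\cost(H_0,D,\Pi)\le N$. Compute this cost, and reject if it is less than $N$. It remains to decide whether a good valuation keeps $\Pi$. We now know that
\begin{itemize}
\item[($*$)] if $G(a,x)\notin\Pi$, then at most one open cell has the form $E_\sigma(a,x,u,v)$, over all $\sigma,u,v$.
\end{itemize}
Indeed, if there were two, we could falsify $H_0$ with fewer than $N$ deletions, by deleting $G(a,x)$, if present, and one fact from each open cell not of this form.

Call a cell \emph{fixed} if it is not open or has a protected fact, so that its value is prescribed. At most two elements $a$ occur in protected facts $G(a,x)$. For these, if $V(a)$ is a cell that is not yet fixed, try both values and declare it fixed.

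An element $a$ is \emph{free} if $V(a)$ is a cell whose component in the rule graph contains no fixed cell. By (R1), all $E$-cells owned by a free element $a$ are open. By ($*$), each $x$ then has at most one cell $E_\sigma(a,x,u,v)$, and we regard $\sigma$ as the label of $x$. Put $x\to_a y$ if there are cells $E_\sigma(a,x,u,y)$ and $E_\tau(a,y,x,v)$ with $\sigma\ne\rend$ and $\tau\ne\lend$. This labeled graph has in-degree and out-degree at most one. Let $\Lambda(a)$ be its connected component containing $a$.

\medskip\noindent\emph{Claim.} Suppose that $a_j$ is free and that $C_{\varepsilon,j}(\bar a)$ is connected to $V(a_j)$ in the rule graph. Then $\Lambda(a_j)$ is a path that spells $\lend1^{g(n)}0^{n-g(n)}\rend$ for some $n\le|D|$, and $a_1,a_2,a_3$ lie on it and are labeled $1$. Moreover, $\Lambda(a_l)=\Lambda(a_j)$ for every free $a_l$.

\medskip
Edges of the rule graph preserve the owner. Edges not incident to a $V$-cell also preserve the index $(\varepsilon,j,\bar a)$. A simple path from $V(a_j)$ to $C_{\varepsilon,j}(\bar a)$ therefore begins with an edge of type (R2) for this index and ends with an edge of type (R4). Each $U$-cell has at most two neighbors. So the rest of the path consists of complete instances of (R3), each traversed forward or backward, with all their tests present.

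Each such instance is a step of $\A$ on the graph $\to_{a_j}$. Since labels and pointers are unique, a configuration has at most one successor, and an accepting configuration has none. The last instance is thus traversed forward, and, by induction from the end of the simple path, so are all the others. (This relation between determinism and undirected reachability is familiar from \cite{LP82}.) The path is therefore an accepting run of $\A$, with its first three heads starting at $a_1,a_2,a_3$.

The heads move along edges and finish on the same element, so they all stay in $\Lambda(a_j)$. Head $1$ visits an element labeled $\lend$ and one labeled $\rend$. Elements labeled $\lend$ have no incoming edge, and those labeled $\rend$ have no outgoing edge. Hence $\Lambda(a_j)$ is a path spelling some word $\lend z\rend$, and the run is a run of $\A$ on this word. Acceptance gives the stated form of $z$ and the labels of $a_1,a_2,a_3$.

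Finally, the sweep tests every $E$-cell of the path for each of the three owners. If $a_l$ is free, then the same labeled path occurs in $\to_{a_l}$. It contains $a_l$ and cannot be extended at either end, so it is $\Lambda(a_l)$. This proves the claim.

\medskip
Reject the current choice of fixed values if some component contains fixed cells with different values. Otherwise, give every component that contains a fixed cell the value of that cell. A component that contains neither a fixed cell nor a $V$-cell contains at most one $C$-cell, which occurs in at most one clause constraint. Choose its value so as to satisfy that constraint, and discard the constraint.

Each remaining component contains $V(a)$ for exactly one free $a$. After substituting the known values, the remaining constraints form a 3CNF formula whose variables are free elements; we reject if it has an empty clause. By the claim, two variables in the same clause have the same path $\Lambda$. Moreover, every variable that occurs is one of the $g(n)$ elements labeled $1$ on its own path. Grouping the variables by their paths thus splits the formula into independent parts. Each part has at most $g(n)$ variables, for a known $n\le|D|$, and is decided by one query to $\SAT_g$.
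\end{proof}

\subsubsection*{From tightness to responsibility and resilience}

Add a new variable $r$ as the first argument of every atom, and write $H_i(r)$ for the resulting formulas. With new unary symbols $S,S_0,\ldots,S_m$, which we call \emph{switches}, define the unions
\[
R_\res=\exists r\Bigl(H_0(r)\vee\bigvee_{i=1}^m\bigl(S(r)\wedge H_i(r)\bigr)\Bigr),
\qquad
R_\rsp=\exists r\bigvee_{i=0}^m\Bigl(H_i(r)\wedge\bigwedge_{l\ne i}S_l(r)\Bigr).
\]
A database splits into \emph{slices} according to the first argument of its facts, and costs add over the slices.

\begin{lemma}\label{lem:switch}
Both $\rho_{R_\res}$ and $\kappa_{R_\rsp}$ are equivalent to $\SAT_g$. The function $\rho_{R_\rsp}$ is computable in polynomial time, and so is $\cost(p,D,\Pi)$ for every disjunct $p$ of either union.
\end{lemma}

\begin{proof}
Consider, in one slice, the conjunction of some switches with $H_0$ or with a disjunct of $H$. If one of these switches is absent, the cost is $0$. Otherwise it is the cost given by Lemma~\ref{lem:easy}, capped at $1$ if one of the switches is unprotected. This proves the claim about disjuncts. For $R_\rsp$, deleting two switches falsifies a slice, so the resilience of each slice can be found by exhaustive search.

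For $R_\res$, the resilience of a slice $D$ without its switch is $\rho_{H_0}(D)$. With the switch, it is $\min(\rho_H(D),\rho_{H_0}(D)+1)$. This equals $\rho_{H_0}(D)$ if $(D,\emptyset)$ is $0$-tight, and $\rho_{H_0}(D)+1$ otherwise. Lemmas \ref{lem:easy}--\ref{lem:upper} give the equivalence with $\SAT_g$.

For $\kappa_{R_\rsp}$ we use \eqref{eq:witness}. Fix a witness $W\ni t$, arising from the index $i$. The slices that do not contain $W$ contribute their resilience. Let $D'$ be the slice of $W$ with $t$ removed. If two switches are absent from $D'$, its cost is $0$. If only $S_l$ is absent, then only the term with index $l$ can hold, and the first paragraph applies.

If all switches are present in $D'$, then $t$ is not a switch, and all switches except $S_i$ are protected. Let $\Pi$ consist of the other facts of $W-t$, so that $|\Pi|\le2$. Deleting $S_i$ leaves only $H_i$ to be falsified, while keeping it leaves all of $H$. The cost is therefore
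\[
\min\bigl(\cost(H,D',\Pi),\ \cost(H_i,D',\Pi)+1\bigr).
\]
It is determined by $\cost(H_i,D',\Pi)$ and by whether $(D',\Pi)$ is $i$-tight. Lemmas~\ref{lem:easy} and~\ref{lem:upper} thus reduce $\kappa_{R_\rsp}$ to $\SAT_g$.

Conversely, take the database $D$ of Lemma~\ref{lem:lower} as a single slice. Add all the switches and an open cell $V(c)$ for a new element $c$, and let $t$ be the fact $V^0(c)$ of this slice. The only witness containing $t$ has index $0$. The value of $\kappa_{R_\rsp}$ at $t$ is therefore $\rho_{H_0}(D)$ if $\psi$ is satisfiable, and $\rho_{H_0}(D)+1$ otherwise.
\end{proof}

\subsubsection*{From a union to a single query}

\begin{lemma}\label{lem:single}
Let $R=p_1\vee\cdots\vee p_k$, where $k\ge2$, the $p_j$ are conjunctive queries without nullary atoms, and each $\cost(p_j,D,\Pi)$ is computable in polynomial time. One can construct a connected conjunctive query $Q$ such that $\rho_Q$ is equivalent to $\rho_R$, $\kappa_R$ reduces to $\kappa_Q$, and $\kappa_Q$ is computable in polynomial time with oracles for $\kappa_R$ and $\rho_R$.
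\end{lemma}

\begin{proof}
Let $[k]=\{1,\ldots,k\}$, and let $\Names=\{\star\}\cup([k]\times\mathbb Z_k)$ be a set of \emph{names}. For each $j\in[k]$, consider the following $k+1$ injections $\iota:[k]\to\Names$:
\begin{itemize}
\item for each $s\in\mathbb Z_k$, the map $\iota(i)=(j,i+s)$;
\item the map with $\iota(j)=\star$ and $\iota(i)=(j,i)$ for $i\ne j$.
\end{itemize}
Take new variables $\xi_0,\ldots,\xi_k$. The \emph{tag} of $(j,\iota)$ is the tuple indexed by $\Names$ that has $\xi_i$ at position $\iota(i)$, for $i\in[k]$, and $\xi_0$ elsewhere. Increase the arity of every relation symbol by $|\Names|$. For each pair $(j,\iota)$, take a copy of $p_j$ with fresh variables and append the tag of $(j,\iota)$ to all its atoms. Let $Q$ be the conjunction of these copies. It is connected, since every atom contains $\xi_0$.

For a database $D$ and a tuple $\bar c$ of elements indexed by $\Names$, let $D_{\bar c}$ consist of the facts that end in $\bar c$, with this suffix removed. An assignment $\alpha$ to $\xi_0,\ldots,\xi_k$ turns each tag into such a tuple. Put $b=\alpha(\xi_0)$ and $I=\{i\in[k]:\alpha(\xi_i)\ne b\}$. The \emph{type} of $\alpha$ consists of $b$ and the multiset of values $\alpha(\xi_i)$ with $i\in I$.

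Since $|\Names|=k^2+1>2k$, the element $b$ is the majority entry of every tuple produced by $\alpha$. Each such tuple therefore determines the type. It follows that $Q$ is a disjunction of conditions $Q_\theta$, one for each type $\theta$, that depend on disjoint sets of facts. There are polynomially many types over the elements of $D$, and each has boundedly many assignments. We examine $Q_\theta$ according to the size of $I$.

If $I=\emptyset$, all tags become the same tuple $\bar c$, and $Q_\theta$ says that $D_{\bar c}\models p_1\wedge\cdots\wedge p_k$.

If $|I|\ge2$, consider a tuple produced from the tag of $(j,\iota)$. It differs from $b$ at some name in $\{j\}\times\mathbb Z_k$, and at no name in $\{j'\}\times\mathbb Z_k$ with $j'\ne j$. So the tuple determines $j$, and each $D_{\bar c}$ is tested against at most one $p_j$.

If $|I|=1$, let $c$ be the single value other than $b$. Write $\langle\nu\rangle$ for the tuple with $c$ at position $\nu$ and $b$ elsewhere. The assignment with $I=\{i\}$ tests $p_j$ on $D_{\langle(j,s)\rangle}$ for all $j$ and $s$, and tests $p_i$ on $D_{\langle\star\rangle}$. Taking the disjunction over $i$ shows that $Q_\theta$ holds iff
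\begin{equation}\label{eq:type}
D_{\langle\star\rangle}\models R\qquad\text{and}\qquad D_{\langle(j,s)\rangle}\models p_j\ \text{ for all $j$ and $s$.}
\end{equation}

In every case, $Q_\theta$ is a monotone Boolean function of boundedly many conditions $D_{\bar c}\models q_{\bar c}$ with distinct tuples $\bar c$. Each $q_{\bar c}$ is $R$, some $p_j$, or $p_1\wedge\cdots\wedge p_k$. The cost of the conjunction is the least of the costs of the $p_j$. By \eqref{eq:witness}, resilience and responsibility are thus computable in polynomial time for every $q_{\bar c}$ other than $R$.

To compute the resilience of $Q_\theta$, try every set of conditions whose failure falsifies it, and add up their resiliences. Summing over $\theta$ gives $\rho_Q(D)$. Now let $t$ be a fact that ends in $\bar c$. If no condition involves $\bar c$, then $\kappa_Q(D,t)=\infty$. Otherwise let $\theta$ be the type of $\bar c$. Then $\kappa_Q(D,t)$ is the sum of three terms:
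\begin{itemize}
\item $\kappa_{q_{\bar c}}(D_{\bar c},t)$;
\item the least cost of falsifying some of the other conditions of $\theta$, leaving the rest untouched, so that $Q_\theta$ depends on the condition for $\bar c$;
\item the total resilience of the other types.
\end{itemize}
The second term is again a minimum over boundedly many choices. This proves the upper bounds.

For the lower bounds, let $D$ be a database for $R$, and take $b=0$ and $c=1$. Append $\langle\star\rangle$ to the facts of $D$. For each $(j,s)$, add $|D|+1$ disjoint witnesses of $p_j$, with $\langle(j,s)\rangle$ appended. Only one type can be satisfied, and the additional conditions in \eqref{eq:type} survive any $|D|$ deletions. The resilience of $D$, and the value of $\kappa$ at each of its facts, are therefore preserved.
\end{proof}

Apply Lemma~\ref{lem:single} to $R_\rsp$ and to $R_\res$, and call the resulting queries $Q_\rsp$ and $Q_\res$. The hypotheses hold by Lemma~\ref{lem:switch}, since every atom contains $r$. The same lemma shows that $\rho_{R_\rsp}$ is computable in polynomial time. Hence $\kappa_{Q_\rsp}$ is equivalent to $\kappa_{R_\rsp}$, and $\rho_{Q_\res}$ is equivalent to $\rho_{R_\res}$. Both are thus equivalent to $\SAT_g$. Every step of the construction is effective. \qed

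\end{document}
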